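\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\dom}{dom}
\newcommand*{\nb}{\nobreakdash}
\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\QG}{\mathbb G}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Hilk}{\mathcal K}
\newcommand*{\Hill}{\mathcal L}
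\newcommand*{\Ran}{\mathcal R}
\newcommand*{\ID}{\textup{id}}
\newcommand*{\opp}{\textup{op}}
\newcommand*{\uni}{\textup{u}}
\newcommand*{\vnt}{\mathbin{\bar\otimes}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\BRA}[1]{\langle\!\langle#1\mathclose|}

\begin{document}
\title[Non-faithful invariant weights]{Non-faithful invariant weights\\
  and locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a \(C^*\)\nb-bialgebra with cancellation is a completion of
  a locally compact quantum group as soon as it has a left and a right
  invariant lower semi-continuous weight, each taking some finite non-zero
  value.  The weights need not be assumed faithful, densely defined, or
  KMS.  The main step is to show, by means of square-integrable vectors,
  that all isometric corepresentations of such a bialgebra are unitary.
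\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This article carries over to the non-compact setting a feature of
Woronowicz's theory of compact quantum groups: nothing has to be assumed
about the regularity of the Haar functional.  We start by describing the
compact case.

A compact quantum group is a unital \(C^*\)\nb-algebra~\(A\) with a
comultiplication~\(\Delta\) that has \emph{cancellation}, that is, both
\(\Delta(A)(1\otimes A)\) and \(\Delta(A)(A\otimes1)\) span dense subspaces
of \(A\otimes A\).  It has a unique invariant state~\(h\) (see
\cite{VanDaele:Haar, Woronowicz:CQG}).  This state often fails to be
faithful, for instance, on the full \(C^*\)\nb-algebra of a non-amenable
discrete group.  But the failure is harmless.  The left ideal
\(\{a\in A\mid h(a^*a)=0\}\) turns out to be two-sided, the state induced on
the quotient satisfies a KMS condition, and~\(A\) lies between the universal
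and the reduced completion of a Hopf \(^*\)\nb-algebra.  These facts are
proved by decomposing corepresentations into finite-dimensional ones (see
\cite{Maes-VanDaele, Woronowicz:CQG}).

In the locally compact theory, the corresponding facts are axioms.  Johan
Kustermans and Stefaan Vaes~\cite{KV:LCQG} require left and right invariant
weights that are densely defined, faithful, and approximately KMS.  The last
condition means that their supports in the bidual are central.  The
von Neumann algebraic approaches in \cite{KV:LCQGvN, VanDaele:vN} start with
faithful normal semifinite weights, and the framework
of~\cite{MNW} uses an antipode and a strictly faithful weight.  The Haar
weights on the universal \(C^*\)\nb-algebra of~\cite{Kustermans:Universal}
are not faithful, but they are constructed from the reduced ones.  As far as
we know, it has remained open whether a \(C^*\)\nb-bialgebra with
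cancellation and arbitrary invariant weights has to come from a locally
compact quantum group.

We are going to show that it does.  More precisely, a \(C^*\)\nb-bialgebra
\((A,\Delta)\) has cancellation and left and right invariant lower
semi-continuous weights with values not only in \(\{0,\infty\}\) if and only
if there are a locally compact quantum group~\(\QG\) and surjective
morphisms of bialgebras
\[
C_0^\uni(\QG)\to A\to C_0(\QG)
\]
whose composite is the canonical map.  Thus the existence of invariant
weights is the only thing that must be added to Woronowicz's axioms when the
unit is dropped.

The difficulty is that neither of the two usual tools is available.  In the
compact case, cancellation immediately makes the regular corepresentation
unitary because norm convergence implies \(L^2\)\nb-convergence.  This is
false for weights.  Kustermans and Vaes use the modular theory of the
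weights, which presupposes the faithfulness that we want to prove.  We are
left with regular corepresentations that are merely isometric or
coisometric, and with no antipode.  We construct them in
Section~\ref{sec:preliminaries}.

In Section~\ref{sec:si}, we show that all isometric corepresentations are
unitary.  The tool is the operator~\(\BRA{\zeta}\) that a square-integrable
vector~\(\zeta\) defines from a given corepresentation to the regular one.
For locally compact quantum groups, these operators are studied by Alcides
Buss and Ralf Meyer~\cite{Buss-Meyer}, following
\cite{Meyer:Fixed, Rieffel:Integrable} for groups; they also show that a
covariant representation of an integrable coaction provides many such
vectors.  We reprove both facts for bialgebras.  An intertwiner between an
isometry and a coisometry exhibits a part on which both are unitary.  The
new point is that the two halves of the cancellation property allow us to
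spread this part over the whole space.

In Section~\ref{sec:supports}, we observe that the null ideal of an
invariant weight gives rise to an isometric corepresentation that can only
be unitary if it is zero.  This settles the von Neumann algebraic version of
our problem.  The \(C^*\)\nb-algebraic version needs an additional argument
because invariance is partly lost on passing to the bidual.  It is the
subject of Section~\ref{sec:reduction}.

\section{Preliminaries on bialgebras and invariant weights}
\label{sec:preliminaries}

Inner products are linear in the second variable, and
\(\omega_{\eta,\zeta}(x)\defeq\langle\eta,x\zeta\rangle\).  We write
\(\otimes\) for minimal \(C^*\)\nb-tensor products, \(\vnt\) for von Neumann
algebra tensor products, and~\(\Mult\) for multiplier algebras.

\begin{definition}
  \label{def:bialgebra}
  A \emph{\(C^*\)\nb-bialgebra} is a \(C^*\)\nb-algebra~\(A\) with a
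  non-degenerate coassociative \(^*\)\nb-homomorphism \(\Delta\colon
  A\to\Mult(A\otimes A)\).  It has \emph{cancellation} if
  \(\Delta(A)(1\otimes A)\) and \(\Delta(A)(A\otimes1)\) are contained in
  \(A\otimes A\) and each spans a dense subspace.

  A \emph{von Neumann bialgebra} is a von Neumann algebra~\(M\) with a
  normal, unital, coassociative \(^*\)\nb-homomorphism \(\Delta\colon M\to
  M\vnt M\).  It has \emph{cancellation} if \(\Delta(M)(1\otimes M)\) and
  \(\Delta(M)(M\otimes1)\) each span a \(\sigma\)\nb-weakly dense subspace
  of \(M\vnt M\).
\end{definition}

Weights on \(C^*\)\nb-algebras are always lower semi-continuous.  On
von Neumann algebras, weights, functionals, and representations are always
normal, and the words ``closed'' and ``dense'' refer to the
\(\sigma\)\nb-weak topology.  A functional~\(\omega\) defines left and right
translation maps
\[
L_\omega(x)\defeq(\omega\otimes\ID)\Delta(x),\qquad
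R_\omega(x)\defeq(\ID\otimes\omega)\Delta(x).
\]
On a \(C^*\)\nb-bialgebra with cancellation, they map~\(A\) to~\(A\).  For a
state~\(\omega\), they are completely positive contractions, so that
\begin{equation}
  \label{eq:Schwarz}
  L_\omega(x)^*L_\omega(x)\le L_\omega(x^*x),\qquad
  R_\omega(x)^*R_\omega(x)\le R_\omega(x^*x).
\end{equation}

\begin{definition}
  \label{def:invariant}
  A weight~\(\varphi\) is \emph{non-trivial} if it takes some value in
  \((0,\infty)\).  It is \emph{left invariant} if
  \(\varphi(L_\omega(x))=\varphi(x)\) for all states~\(\omega\) and all
  \(x\ge0\).  It is \emph{weakly left invariant} if this holds whenever
  \(\varphi(x)<\infty\).  Right invariance and weak right invariance are
  defined using~\(R_\omega\).
\end{definition}

Replacing~\(\Delta\) by the opposite comultiplication~\(\Delta^\opp\)
preserves cancellation and exchanges left and right.  This is what we mean
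when we argue \emph{by symmetry}.

Let \((\Hils_\varphi,\pi_\varphi,\Lambda_\varphi)\) be the GNS construction
of a weight~\(\varphi\).  There are two left ideals
\[
\dom\Lambda_\varphi\defeq\{x\mid\varphi(x^*x)<\infty\},\qquad
N_\varphi\defeq\{x\mid\varphi(x^*x)=0\}.
\]
The second one is closed.  We call~\(\varphi\) \emph{densely defined} if the
first one is dense; on a von Neumann algebra~\(M\), this is semifiniteness.
In that case \(N_\varphi=M(1-e)\) for a projection~\(e\), the \emph{support}
of~\(\varphi\).  Let \(c(e)\) be its central support.  Since
\(\pi_\varphi(x)=0\) means \(x\cdot\dom\Lambda_\varphi\cdot e=0\), we have
\begin{equation}
  \label{eq:kernel}
  \ker\pi_\varphi=M\bigl(1-c(e)\bigr).
\end{equation}

Now let \((M,\Delta)\) be a von Neumann bialgebra.  We represent~\(M\)
faithfully on a Hilbert space~\(\Hilk\) such that all functionals are of the
form~\(\omega_{l,k}\).  A \emph{corepresentation} on a Hilbert
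space~\(\Hils\) is an element \(X\in\Bound(\Hils)\vnt M\) with
\((\ID\otimes\Delta)(X)=X_{12}X_{13}\).  We do not require it to be unitary.
Its \emph{coefficients} are the elements
\[
X_{\eta,\zeta}\defeq(\omega_{\eta,\zeta}\otimes\ID)(X)\in M,
\qquad \eta,\zeta\in\Hils.
\]
The following construction is the usual one from \cite{KV:LCQG, KV:LCQGvN}.
We include the proof to make clear that faithfulness plays no role in it.

\begin{lemma}
  \label{lem:regular}
  Let~\(\psi\) be a densely defined, weakly right invariant weight
  on~\(M\).  There is an isometric corepresentation~\(V\)
  on~\(\Hils_\psi\) with
  \begin{align}
    \label{eq:V}
    (\ID\otimes\omega)(V)\Lambda_\psi(x)
    &=\Lambda_\psi\bigl(R_\omega(x)\bigr),\\
    \label{eq:V_covariant}
    V\bigl(\pi_\psi(y)\otimes1\bigr)
    &=(\pi_\psi\otimes\ID)\bigl(\Delta(y)\bigr)V
  \end{align}
  for all \(\omega\in M_*\), \(x\in\dom\Lambda_\psi\), and \(y\in M\).
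\end{lemma}

\begin{proof}
  Let \((k_i)\) be an orthonormal basis of~\(\Hilk\).  For
  \(x\in\dom\Lambda_\psi\) and \(k\in\Hilk\), put \(x_i\defeq
  R_{\omega_{k_i,k}}(x)\).  Then \(\sum x_i^*x_i=R_{\omega_{k,k}}(x^*x)\).
  Hence \(\sum\norm{\Lambda_\psi(x_i)}^2=\norm{k}^2\psi(x^*x)\).  By
  polarisation in \(x\) and in~\(k\), the formula
  \[
  V\bigl(\Lambda_\psi(x)\otimes k\bigr)
  \defeq\sum\Lambda_\psi(x_i)\otimes k_i
  \]
  defines an isometry on \(\Hils_\psi\otimes\Hilk\).  For
  \(\omega=\omega_{l,k}\), we have \(R_\omega(x)^*R_\omega(x)\le
  \norm{l}^2R_{\omega_{k,k}}(x^*x)\).  So both sides of~\eqref{eq:V} are
  continuous in~\(l\), and they agree for \(l=k_i\).  This
  proves~\eqref{eq:V}.  In particular, the slices of~\(V\) only depend on the
  restriction of~\(\omega_{l,k}\) to~\(M\), so that~\(V\) commutes with
  \(1\otimes M'\).  It is a corepresentation because \(R_\omega
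  R_{\omega'}=R_{(\omega\otimes\omega')\Delta}\).

  Let \(y_{ij}\defeq R_{\omega_{k_i,k_j}}(y)\).  For a finite set of
  indices~\(F\), the element \(r\defeq(yx)_i-\sum_{j\in F}y_{ij}x_j\)
  satisfies \(r^*r\le\norm{y}^2\sum_{j\notin F}x_j^*x_j\).  Therefore,
  \(\Lambda_\psi((yx)_i)=\sum_j\pi_\psi(y_{ij})\Lambda_\psi(x_j)\), which
  is~\eqref{eq:V_covariant}.
\end{proof}

Let~\(\varphi\) be a densely defined, weakly left invariant weight.  We apply
Lemma~\ref{lem:regular} to~\(\Delta^\opp\) and call the resulting
isometry~\(W^*\).  Then~\(W\) is a corepresentation of \((M,\Delta)\)
on~\(\Hils_\varphi\) with \(WW^*=1\), and
\begin{align}
  \label{eq:W}
  (\ID\otimes\omega)(W^*)\Lambda_\varphi(x)
  &=\Lambda_\varphi\bigl(L_\omega(x)\bigr),\\
  \label{eq:W_covariant}
  \bigl(\pi_\varphi(y)\otimes1\bigr)W
  &=W(\pi_\varphi\otimes\ID)\bigl(\Delta^\opp(y)\bigr).
\end{align}
For a locally compact group~\(G\) and \(M=L^\infty(G)\), the
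corepresentations \(V\) and~\(W\) are the right and left regular
representations of~\(G\).

Finally, we list the results on quantum groups that we shall quote.  A
\emph{locally compact quantum group}~\(\QG\) is a von Neumann bialgebra
\(L^\infty(\QG)\) with faithful, densely defined weights \(\varphi_\QG\)
and~\(\psi_\QG\) that are weakly left and weakly right invariant,
respectively (see \cite[Definition~1.1]{KV:LCQGvN}).  These weights are
unique up to scalars (see \cite{KV:LCQG, KV:LCQGvN}), and they are invariant
in the sense of Definition~\ref{def:invariant} by
\cite[Proposition~3.1]{KV:LCQGvN}.  The multiplicative
unitary~\(\mathsf W\) of~\(\QG\) is \((\ID\otimes\pi_{\varphi_\QG})(W)\) with
the two legs flipped.  Its slices \((\ID\otimes\omega)(\mathsf W)\) and
\((\omega\otimes\ID)(\mathsf W)\) span dense subspaces of the reduced
\(C^*\)\nb-algebras \(C_0(\QG)\) and \(C_0(\hat\QG)\), and \(\mathsf
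W\in\Mult(C_0(\QG)\otimes C_0(\hat\QG))\).  The dual comultiplication is
\(\hat\Delta(y)=\Sigma\mathsf W(y\otimes1)\mathsf W^*\Sigma\),
where~\(\Sigma\) is the flip.  The Haar weights restrict to faithful KMS
weights on \(C_0(\QG)\).

The universal \(C^*\)\nb-algebra \(C_0^\uni(\QG)\) is constructed
in~\cite{Kustermans:Universal}.  It is a \(C^*\)\nb-bialgebra with
cancellation, with a canonical surjection onto \(C_0(\QG)\) that identifies
\(L^\infty(\QG)_*\) with a two-sided ideal in the convolution algebra
\(C_0^\uni(\QG)^*\).  The unitary~\(\mathsf W\) lifts to a unitary
\(\mathcal W\in\Mult(C_0^\uni(\QG)\otimes C_0(\hat\QG))\) with
\((\Delta\otimes\ID)(\mathcal W)=\mathcal W_{13}\mathcal W_{23}\), whose
slices span a dense subspace of \(C_0^\uni(\QG)\).  Any unitary
\(U\in\Mult(\Comp(\Hilk)\otimes C_0(\hat\QG))\) with
\((\ID\otimes\hat\Delta)(U)=U_{13}U_{12}\) is of the form
\((\rho\otimes\ID)(\mathcal W)\) for a non-degenerate
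\(^*\)\nb-representation~\(\rho\) of \(C_0^\uni(\QG)\) on~\(\Hilk\).

\section{Square-integrable vectors for isometric corepresentations}
\label{sec:si}

Throughout this section, \((M,\Delta)\) is a von Neumann bialgebra with
cancellation, and~\(\varphi\) is a non-zero, densely defined, weakly left
invariant weight with support~\(e\).  Then \(e\neq0\) and
\(\Hils_\varphi\neq0\).  Our goal is to prove that isometric
corepresentations are unitary.  We first do this for those that implement
the comultiplication.  One half of the cancellation property enters through
the following lemma.

\begin{lemma}
  \label{lem:coefficients_dense}
  The coefficients of~\(W\) span a dense subspace of~\(M\).
\end{lemma}

\begin{proof}
  Let~\(C\) be their closed linear span.  By~\eqref{eq:W_covariant},
  \[
  \bigl(\pi_\varphi(x)\otimes1\bigr)W\bigl(\pi_\varphi(y)\otimes1\bigr)
  =W(\pi_\varphi\otimes\ID)\bigl(\Delta^\opp(x)(y\otimes1)\bigr)
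  \qquad\text{for \(x,y\in M\).}
  \]
  The coefficients of the left hand side belong to~\(C\).  The elements
  \(\Delta^\opp(x)(y\otimes1)\) span a dense subspace of \(M\vnt M\).  Hence
  the coefficients of \(W(1\otimes m)\) belong to~\(C\) for all \(m\in M\).
  Thus~\(C\) is a closed right ideal, say, \(C=rM\) for a projection~\(r\).
  Then \((1\otimes r)W=W\), and \(WW^*=1\) gives \(r=1\).
\end{proof}

\begin{definition}
  \label{def:si}
  Let~\(X\) be a corepresentation on~\(\Hils\).  A vector \(\zeta\in\Hils\)
  is \emph{square-integrable} if \((X_{\eta,\zeta})^*\in\dom\Lambda_\varphi\)
  for all \(\eta\in\Hils\) and the linear map
  \[
  \BRA{\zeta}\colon\Hils\to\Hils_\varphi,\qquad
  \eta\mapsto\Lambda_\varphi\bigl((X_{\eta,\zeta})^*\bigr),
  \]
  is bounded.
\end{definition}

For unitary corepresentations of locally compact quantum groups, this is the
notion studied in \cite[\S3 and~\S5]{Buss-Meyer}, and
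Lemmas \ref{lem:intertwiner} and~\ref{lem:supply} correspond to results
proved there.

\begin{lemma}
  \label{lem:intertwiner}
  Let~\(\zeta\) be square-integrable and \(T\defeq\BRA{\zeta}\).  Then
  \[
  W^*(T\otimes1)=(T\otimes1)X^*
  \qquad\text{and}\qquad
  T^*\otimes1=X(T^*\otimes1)W^*.
  \]
\end{lemma}

\begin{proof}
  Let \(\omega\in M_*\), \(\eta\in\Hils\), and
  \(\eta'\defeq(\ID\otimes\omega)(X^*)\eta\).  Since
  \((X_{\eta,\zeta})^*=(\omega_{\zeta,\eta}\otimes\ID)(X^*)\) and
  \((\ID\otimes\Delta)(X^*)=X_{13}^*X_{12}^*\), we have
  \(L_\omega\bigl((X_{\eta,\zeta})^*\bigr)=(X_{\eta',\zeta})^*\).  Now
  \eqref{eq:W} yields \((\ID\otimes\omega)(W^*)T\eta=T\eta'\).  This is the
  first identity.  To get the second one, take adjoints and multiply on the
  right by~\(W^*\).
\end{proof}

\begin{definition}
  \label{def:covariant}
  A \emph{covariant pair} \((\pi,X)\) on~\(\Hils\) consists of a unital
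  representation~\(\pi\) of~\(M\) and an isometric corepresentation~\(X\)
  such that
  \[
  X\bigl(\pi(y)\otimes1\bigr)=\Delta_\pi(y)X
  \qquad\text{for all \(y\in M\),}
  \]
  where \(\Delta_\pi\defeq(\pi\otimes\ID)\circ\Delta\).
\end{definition}

\begin{lemma}
  \label{lem:supply}
  Let \((\pi,X)\) be a covariant pair on~\(\Hils\).  The vectors
  \(\pi(b^*)\xi\) with \(b\in\dom\Lambda_\varphi\) and \(\xi\in\Hils\) are
  square-integrable, and they span a dense subspace of~\(\Hils\).
\end{lemma}

\begin{proof}
  Let \(\zeta\defeq\pi(b^*)\xi\).  Covariance gives
  \(X_{\eta,\zeta}=(\omega_{\eta,\xi}\otimes\ID)(\Delta_\pi(b^*)X)\).  Since
  \(\norm{X}\le1\), it follows that
  \[
  X_{\eta,\zeta}(X_{\eta,\zeta})^*
  \le\norm{\xi}^2L_{\omega_{\eta,\eta}\circ\pi}(b^*b).
  \]
  By weak left invariance, \(\varphi\) takes the value
  \(\norm{\xi}^2\norm{\eta}^2\varphi(b^*b)\) on the right hand side.
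  Hence~\(\zeta\) is square-integrable.  The density statement holds because
  \(\dom\Lambda_\varphi\) is dense in~\(M\).
\end{proof}

The operator~\(\BRA{\zeta}\) may vanish for \(\zeta\neq0\) because~\(\varphi\)
is not faithful.  Thus Lemma~\ref{lem:supply} alone does not tell us that the
ranges of the operators~\(\BRA{\zeta}^*\) are large.  This is where the other
half of the cancellation property is needed.

\begin{theorem}
  \label{the:covariant_unitary}
  If \((\pi,X)\) is a covariant pair, then~\(X\) is unitary.
\end{theorem}

\begin{proof}
  Let \(\Hill\subseteq\Hils\) be the smallest closed
  \(\pi(M)\)\nb-invariant subspace that contains the range
  of~\(\BRA{\zeta}^*\) for each square-integrable~\(\zeta\).  Put
  \(\Ran\defeq X(\Hill\otimes\Hilk)\).  This subspace is closed because~\(X\)
  is isometric, and it is invariant under \(\Delta_\pi(M)\) by covariance.
  We are going to prove that
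  \begin{equation}
    \label{eq:L_in_range}
    \Hill\otimes\Hilk\subseteq\Ran
  \end{equation}
  and that \(\Hill=\Hils\).  Together these say that~\(X\) is surjective.

  Consider the closed subspace
  \(\Hill_1\defeq\{\xi\in\Hils\mid\xi\otimes\Hilk\subseteq\Ran\}\).  It
  contains the ranges of the operators~\(\BRA{\zeta}^*\) by the second
  identity in Lemma~\ref{lem:intertwiner}.  So \eqref{eq:L_in_range} follows
  if~\(\Hill_1\) is \(\pi(M)\)\nb-invariant.  Since \(WW^*=1\), we have
  \(W_{12}=(\ID\otimes\Delta)(W)\,W_{13}^*\).  Applying~\(\pi\) to the middle
  leg, we get
  \[
  (\ID\otimes\pi)(W)_{12}=(\ID\otimes\Delta_\pi)(W)\,W_{13}^*
  \qquad\text{on \(\Hils_\varphi\otimes\Hils\otimes\Hilk\).}
  \]
  Let \(\xi\in\Hill_1\).  The operator \(W_{13}^*\) preserves the subspace
  \(\Hils_\varphi\otimes\C\xi\otimes\Hilk\), which is contained in
  \(\Hils_\varphi\otimes\Ran\).  The operator \((\ID\otimes\Delta_\pi)(W)\)
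  preserves \(\Hils_\varphi\otimes\Ran\) because the projection
  onto~\(\Ran\) commutes with \(\Delta_\pi(M)\).  Therefore,
  \(\pi(W_{\alpha,\beta})\xi\otimes\Hilk\subseteq\Ran\) for all
  \(\alpha,\beta\in\Hils_\varphi\).  Thus~\(\Hill_1\) is invariant under the
  coefficients of~\(W\).  By Lemma~\ref{lem:coefficients_dense}, it is
  invariant under \(\pi(M)\).  This proves~\eqref{eq:L_in_range}.

  Now let~\(Q\) be the projection onto~\(\Hill^\perp\).  It commutes with
  \(\pi(M)\).  If~\(\zeta\) is square-integrable and \(\eta\in\Hill^\perp\),
  then \(\BRA{\zeta}\eta=0\).  This means that \((X_{\eta,\zeta})^*\in
  N_\varphi\) or, equivalently, \(eX_{\eta,\zeta}=0\).  By
  Lemma~\ref{lem:supply}, we get \((Q\otimes e)X=0\).  Hence
  \[
  (Q\otimes e)\,(\pi\otimes\ID)\bigl((y\otimes1)\Delta(x)\bigr)\,X
  =\bigl(\pi(y)\otimes1\bigr)(Q\otimes e)X\bigl(\pi(x)\otimes1\bigr)=0
  \]
  for all \(x,y\in M\).  The elements \((y\otimes1)\Delta(x)\) span a dense
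  subspace of \(M\vnt M\).  So \((Q\otimes em)X=0\) for all \(m\in M\), that
  is, \((Q\otimes c(e))X=0\).  The projection \(1\otimes c(e)\) commutes
  with~\(X\).  Using~\eqref{eq:L_in_range}, we conclude that
  \[
  X\bigl(\Hils\otimes c(e)\Hilk\bigr)
  \subseteq\Hill\otimes\Hilk\subseteq X(\Hill\otimes\Hilk).
  \]
  Since~\(X\) is injective and \(c(e)\neq0\), this forces \(\Hill=\Hils\).
\end{proof}

So far, we have used only one weight.  The role of the second one is to
provide a non-zero covariant pair.

\begin{corollary}
  \label{cor:isometric_unitary}
  Assume that~\(M\) also has a non-zero, densely defined, weakly right
  invariant weight~\(\psi\).  Then all isometric and all coisometric
  corepresentations of \((M,\Delta)\) are unitary.  In particular, \(V\)
  and~\(W\) are unitary.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:regular}, \((\pi_\psi,V)\) is a covariant pair.
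  So~\(V\) is unitary by Theorem~\ref{the:covariant_unitary}.  Let~\(U\) be
  an isometric corepresentation on~\(\Hils\).  Then \(V_{13}U_{23}\) is an
  isometric corepresentation on \(\Hils_\psi\otimes\Hils\).  It forms a
  covariant pair with \(y\mapsto\pi_\psi(y)\otimes1\) because~\(U_{23}\)
  commutes with operators on the first leg.  Hence \(V_{13}U_{23}\) is
  unitary, and so is~\(U\) because \(\Hils_\psi\neq0\).  The adjoint of a
  coisometric corepresentation is an isometric corepresentation of
  \((M,\Delta^\opp)\).  Thus the remaining assertion follows by symmetry.
\end{proof}

\begin{example}
  \label{exa:Toeplitz}
  Cancellation cannot be omitted.  Let~\(A\) be the Toeplitz algebra,
  generated by the unilateral shift~\(S\), with \(\Delta(S)\defeq S\otimes
  S\) as in~\cite{AGL}.  The state with \(h(S^mS^{*n})=0\) for
  \((m,n)\neq(0,0)\) is left and right invariant.  But~\(S\) is an isometric
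  corepresentation on~\(\C\) that is not unitary.  The left ideal~\(N_h\)
  contains~\(S^*\) and does not contain \(S^*S=1\), so that it is not
  two-sided.

  There is a counit, given by \(S\mapsto1\).  Hence both the left and the
  right translates of elements of~\(A\) span~\(A\).  These are the density
  conditions used in~\cite{KV:LCQG} for faithful weights.  The example shows
  that they are too weak without faithfulness.
\end{example}

\section{Supports of invariant weights}
\label{sec:supports}

We begin with an elementary lemma, which applies both to
\(C^*\)\nb-bialgebras and to von Neumann bialgebras.  It is the only place
where we use the invariance of a weight on elements where it may be infinite.

\begin{lemma}
  \label{lem:null_ideals}
  Let \(\varphi\) and~\(\psi\) be non-trivial left and right invariant
  weights on a bialgebra \((A,\Delta)\) with cancellation.  Then both are
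  densely defined, \(N_\varphi=N_\psi\), and this left ideal is invariant
  under all maps \(L_\omega\) and~\(R_\omega\).
\end{lemma}

\begin{proof}
  Let \(I\neq A\) be a closed left ideal that is invariant under all
  maps~\(L_\omega\).  We claim that \(I\subseteq N_\psi\).  There is a
  state~\(\theta\) that vanishes on~\(I\).  If \(a\in I\), then \(a^*a\in
  I\), and so
  \[
  \omega\bigl(R_\theta(a^*a)\bigr)=\theta\bigl(L_\omega(a^*a)\bigr)=0
  \]
  for all functionals~\(\omega\).  Thus \(R_\theta(a^*a)=0\), and right
  invariance gives \(\psi(a^*a)=0\).

  By~\eqref{eq:Schwarz}, the left ideals \(N_\varphi\) and
  \(\dom\Lambda_\varphi\) are invariant under all maps~\(L_\omega\).  The
  claim shows that \(N_\varphi\subseteq N_\psi\).  By symmetry, we have
  equality, and this ideal is invariant under all maps~\(R_\omega\) as well.
  If \(\dom\Lambda_\varphi\) were not dense, then the claim for its closure
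  would give \(\dom\Lambda_\varphi\subseteq N_\psi=N_\varphi\).  This is
  impossible for a non-trivial weight.  So~\(\varphi\) is densely defined,
  and so is~\(\psi\) by symmetry.
\end{proof}

For the next two results, let \((M,\Delta)\) be a von Neumann bialgebra with
cancellation, and let \(\varphi\) and~\(\psi\) be non-zero, densely defined
weights on~\(M\) that are weakly left and weakly right invariant.  Let \(e\)
and~\(f\) be their supports.

\begin{proposition}
  \label{pro:ideal_vanishes}
  Let \(I\neq M\) be a closed left ideal that is invariant under all maps
  \(L_\omega\) and~\(R_\omega\).  Then \(\pi_\varphi(I)=0\) and
  \(\pi_\psi(I)=0\).
\end{proposition}

\begin{proof}
  Write \(I=Mg\) for a projection \(g\neq1\).  Since \(L_\omega(g)(1-g)=0\)
  for all~\(\omega\), we have \(\Delta(g)\le1\otimes g\).  Similarly,
  \(\Delta(g)\le g\otimes1\).  Hence \(\Delta(g)\le g\otimes g\).  Let
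  \(p\defeq\pi_\psi(g)\).  Then~\eqref{eq:V_covariant} yields
  \[
  V(p\otimes1)=(p\otimes g)V(p\otimes1).
  \]
  Therefore, \(V\) restricts to an isometric corepresentation on
  \(p\Hils_\psi\) whose range is contained in \(p\Hils_\psi\otimes
  g\Hilk\).  By Corollary~\ref{cor:isometric_unitary}, its range is
  \(p\Hils_\psi\otimes\Hilk\).  Since \(g\neq1\), we must have \(p=0\).  The
  assertion for~\(\pi_\varphi\) follows by symmetry.
\end{proof}

\begin{lemma}
  \label{lem:corner}
  We have \(\Delta(1-e)(1\otimes e)=0\).  If \(\pi_\psi(1-e)=0\) and
  \(\pi_\varphi(1-f)=0\), then \(e=f\) is central, and \(Me\) is a locally
  compact quantum group for the comultiplication
  \(x\mapsto\Delta(x)(e\otimes e)\) and the restrictions of \(\varphi\)
  and~\(\psi\).  The map \(M\to Me\), \(x\mapsto xe\), intertwines the
  comultiplications.
\end{lemma}

\begin{proof}
  Weak left invariance gives \(\varphi(L_\omega(1-e))=0\) and hence
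  \(L_\omega(1-e)e=0\) for all states~\(\omega\).  This is the first
  assertion.  By~\eqref{eq:kernel}, the assumptions in the second assertion
  mean that \(c(f)\le e\) and \(c(e)\le f\).  Hence \(e=f\) is central.  The
  first assertion now implies \(\Delta(xe)(e\otimes e)=\Delta(x)(e\otimes
  e)\) for all \(x\in M\).  So the surjection \(x\mapsto xe\) intertwines
  the comultiplications, and the one on \(Me\) is unital and coassociative.
  Both weights factor through this surjection.  The induced weights on
  \(Me\) are faithful, densely defined, and weakly invariant.
\end{proof}

\begin{theorem}
  \label{the:von_Neumann}
  Let \((M,\Delta)\) be a von Neumann bialgebra with cancellation, and let
  \(\varphi\) and~\(\psi\) be non-trivial left and right invariant normal
  weights on~\(M\).  Then both weights are semifinite, they have the same
  support~\(e\), this projection is central, and \(Me\) is a locally compact
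  quantum group with Haar weights \(\varphi\) and~\(\psi\).
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:null_ideals}, the weights are semifinite with the same
  support~\(e\), and Proposition~\ref{pro:ideal_vanishes} applies to
  \(I=M(1-e)\).  Now use Lemma~\ref{lem:corner}.
\end{proof}

\begin{example}
  \label{exa:natural_numbers}
  Invariance cannot be replaced by the inequality
  \(\varphi(L_\omega(x))\le\varphi(x)\).  The bialgebra \(\ell^\infty(\N)\)
  with \(\Delta(x)(m,n)=x(m+n)\) has cancellation, and the counting measure
  is faithful and satisfies this inequality on both sides.  But~\(\N\) is
  not a group.
\end{example}

\section{The Reduction Theorem}
\label{sec:reduction}

We can now state our main result.  It describes the completions of locally
compact quantum groups in intrinsic terms.  A \emph{morphism} of
\(C^*\)\nb-bialgebras is a non-degenerate \(^*\)\nb-homomorphism that
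intertwines the comultiplications.

\begin{theorem}
  \label{the:reduction}
  The following are equivalent for a \(C^*\)\nb-bialgebra \((A,\Delta)\):
  \begin{enumerate}[label=\textup{(\arabic{*})}]
  \item It has cancellation, a non-trivial left invariant
    weight~\(\varphi\), and a non-trivial right invariant weight~\(\psi\).

  \item There are a locally compact quantum group~\(\QG\) and surjective
    morphisms
    \[
    C_0^\uni(\QG)\xrightarrow{\ \rho\ }A\xrightarrow{\ \lambda\ }C_0(\QG)
    \]
    whose composite is the canonical surjection.
  \end{enumerate}
  In this case, \(N_\varphi=N_\psi=\ker\lambda\), and \(\varphi\)
  and~\(\psi\) are positive multiples of \(\varphi_\QG\circ\lambda\) and
  \(\psi_\QG\circ\lambda\).  In particular, they are densely defined and
  unique up to scalars, \(N_\varphi\) is a two-sided ideal, and the induced
  weights on \(A/N_\varphi\) are faithful KMS weights.
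\end{theorem}

To use the previous sections, we pass to the bidual \(M\defeq A^{**}\).  The
comultiplication extends to a normal map \(M\to M\vnt M\).  This turns~\(M\)
into a von Neumann bialgebra, which has cancellation if~\(A\) does.

Let~\(\varphi\) be a densely defined weight on~\(A\) and let
\(\mathcal F\defeq\{\theta\in A^*_+\mid\theta\le\varphi\}\).  Then
\(\varphi\) is the pointwise supremum of~\(\mathcal F\), and the set of
all~\(r\theta\) with \(0<r<1\) and \(\theta\in\mathcal F\) is directed upwards
(see \cite{Combes} and \cite[\S1]{KV:LCQG}).  Hence
\[
\tilde\varphi(x)\defeq\sup_{\theta\in\mathcal F}\theta(x),\qquad x\in M^+,
\]
is a densely defined normal weight on~\(M\) that extends~\(\varphi\).  We
write \((\Hils,\pi,\Lambda)\) for its GNS construction.  The next lemma
collects the properties of this extension that we need.  Its first part is
known (see \cite[\S2]{KV:Weight}, which follows Baaj); we give a short proof
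for completeness.

\begin{lemma}
  \label{lem:bidual}
  The subspace \(\Lambda(\dom\Lambda_\varphi)\) is dense in~\(\Hils\).
  If~\(A\) has cancellation and~\(\varphi\) is weakly left invariant,
  then~\(\tilde\varphi\) is weakly left invariant, and the coefficients of
  the associated corepresentation~\(W\) belong to~\(A\).
\end{lemma}

\begin{proof}
  For \(\theta\in\mathcal F\), let \((\Hils_\theta,\pi_\theta,\xi_\theta)\)
  be its cyclic representation, extended to~\(M\).  There is a contraction
  \(v_\theta\colon\Hils\to\Hils_\theta\) with
  \(v_\theta\Lambda(x)=\pi_\theta(x)\xi_\theta\).  It intertwines \(\pi\)
  and~\(\pi_\theta\).  By definition of~\(\tilde\varphi\) and continuity,
  \begin{equation}
    \label{eq:sup_norm}
    \norm{\xi}=\sup_{\theta\in\mathcal F}\norm{v_\theta\xi}
    \qquad\text{for all \(\xi\in\Hils\).}
  \end{equation}

  Let~\(P\) be the projection onto the closure of
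  \(\Lambda(\dom\Lambda_\varphi)\).  It commutes with \(\pi(A)\) and hence
  with \(\pi(M)\).  For \(\varepsilon>0\), the operator \(t\defeq(v_\theta
  Pv_\theta^*+\varepsilon)^{-1/2}\) commutes with \(\pi_\theta(M)\) and
  satisfies \(\norm{tv_\theta P}\le1\).  Let~\(\theta'\) be the vector
  functional of~\(t\xi_\theta\).  Then
  \(\theta'(x^*x)=\norm{tv_\theta\Lambda(x)}^2\) for all
  \(x\in\dom\Lambda\).  Taking \(x\in\dom\Lambda_\varphi\), we see that
  \(\theta'\in\mathcal F\).  Hence \(\theta'\le\tilde\varphi\), so that
  \(\norm{tv_\theta}\le1\).  This says that \(v_\theta v_\theta^*\le
  v_\theta Pv_\theta^*+\varepsilon\).  Therefore, \(v_\theta(1-P)=0\) for all
  \(\theta\in\mathcal F\), and \eqref{eq:sup_norm} gives \(P=1\).

  Now let~\(\varphi\) be weakly left invariant and let~\(\omega\) be a state.
  If \(\theta\in\mathcal F\), then \(\theta\circ L_\omega\in\mathcal F\).
  Hence the seminorm \(x\mapsto\tilde\varphi(L_\omega(x^*x))^{1/2}\) on
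  \(\dom\Lambda\) is dominated by \(x\mapsto\norm{\Lambda(x)}\).  The two
  seminorms agree on \(\dom\Lambda_\varphi\), which is dense for the larger
  one.  So they are equal, that is, \(\tilde\varphi\) is weakly left
  invariant.

  Finally, let \(\eta=\Lambda(a)\) with \(a\in\dom\Lambda_\varphi\) and
  \(\zeta=v_\theta^*\xi\) with \(\theta\in\mathcal F\),
  \(\xi\in\Hils_\theta\).  Then \(\langle\zeta,\Lambda(x)\rangle=\mu(x)\) for
  the bounded functional
  \(\mu\defeq\omega_{\xi,\xi_\theta}\circ\pi_\theta\).
  Equation~\eqref{eq:W} shows that \((W_{\eta,\zeta})^*=R_\mu(a)\in A\).  The
  vectors~\(\eta\) of this form are dense by the first part, and the
  vectors~\(\zeta\) span a dense subspace by~\eqref{eq:sup_norm}.  Hence all
  coefficients of~\(W\) lie in~\(A\).
\end{proof}

Even if~\(\varphi\) is left invariant, Lemma~\ref{lem:bidual} only provides
weak left invariance for~\(\tilde\varphi\).  So we cannot simply quote
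Theorem~\ref{the:von_Neumann}.  The fact that the regular corepresentations
have their coefficients in~\(A\) makes up for this.

\begin{proof}[Proof of Theorem~\textup{\ref{the:reduction}}]
  We first check that (2) implies~(1).  Cancellation passes from
  \(C_0^\uni(\QG)\) to its quotient~\(A\).  The weight
  \(\varphi\defeq\varphi_\QG\circ\lambda\) is non-trivial.  It satisfies
  \(\varphi\circ L_{\mu\lambda}=\varphi\) for any normal state~\(\mu\) on
  \(L^\infty(\QG)\).  Fix such a state, and let~\(\omega\) be any state
  on~\(A\).  Since \(L^\infty(\QG)_*\) is an ideal in \(C_0^\uni(\QG)^*\), we
  have \((\omega\otimes\mu\lambda)\Delta=\mu'\lambda\) for another normal
  state~\(\mu'\).  Hence
  \[
  \varphi\circ L_\omega=\varphi\circ L_{\mu\lambda}\circ L_\omega
  =\varphi\circ L_{\mu'\lambda}=\varphi.
  \]
  In the same way, \(\psi_\QG\circ\lambda\) is right invariant.

  Now assume~(1).  By Lemma~\ref{lem:null_ideals}, both weights are densely
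  defined, and \(N\defeq N_\varphi=N_\psi\) is a proper closed left ideal
  in~\(A\) that is invariant under left and right translations.  By
  Lemma~\ref{lem:bidual} and symmetry, the extensions \(\tilde\varphi\)
  and~\(\tilde\psi\) to \(M=A^{**}\) are weakly invariant, and the
  coefficients of \(W\) and~\(V\) lie in~\(A\).  We denote their GNS
  representations by \(\pi_\varphi\) and~\(\pi_\psi\) and their supports by
  \(e\) and~\(f\).  The closure of~\(N\) in~\(M\) is a proper closed left
  ideal that is invariant under left and right translations.
  Proposition~\ref{pro:ideal_vanishes} yields
  \begin{equation}
    \label{eq:N_killed}
    \pi_\varphi(N)=0,\qquad\pi_\psi(N)=0.
  \end{equation}

  Next we show that \(\pi_\psi(1-e)=0\).  Let~\(\xi\) belong to the range of
  this projection.  Equation~\eqref{eq:V_covariant} and the first assertion
  of Lemma~\ref{lem:corner} give \((1\otimes
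  e)V(\pi_\psi(1-e)\otimes1)=0\).  So \(eV_{\eta,\xi}=0\) for
  all~\(\eta\).  Therefore,
  \[
  (V_{\eta,\xi})^*\in A\cap M(1-e)=N.
  \]
  By~\eqref{eq:N_killed}, \(\pi_\varphi(V_{\eta,\xi})=0\) for all~\(\eta\).
  This means that the isometry \((\ID\otimes\pi_\varphi)(V)\) annihilates
  \(\xi\otimes\Hils_\varphi\).  Hence \(\xi=0\).  By symmetry,
  \(\pi_\varphi(1-f)=0\) as well.

  Now Lemma~\ref{lem:corner} shows that \(e=f\) is central and that
  \(Me=L^\infty(\QG)\) for a locally compact quantum group~\(\QG\), whose
  Haar weights are the restrictions of \(\tilde\varphi\) and~\(\tilde\psi\).
  We use~\(\pi_\varphi\) to identify \(Me\) with \(\pi_\varphi(M)\).  Let
  \(U\in M\vnt\Bound(\Hils_\varphi)\) be~\(W\) with the two legs flipped.  It
  is unitary by Corollary~\ref{cor:isometric_unitary}, and \(\mathsf
  W=(\pi_\varphi\otimes\ID)(U)\) is the multiplicative unitary of~\(\QG\)
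  by~\eqref{eq:W}.  The slices \((\ID\otimes\omega)(U)\) lie in~\(A\).  They
  span a \(\sigma\)\nb-weakly dense subspace of~\(A^{**}\) by
  Lemma~\ref{lem:coefficients_dense}.  By the Hahn--Banach Theorem, this
  subspace is norm dense in~\(A\).  Hence
  \(\lambda\defeq\pi_\varphi|_A\) is a surjective morphism \(A\to
  C_0(\QG)\).

  To construct~\(\rho\), we rewrite~\eqref{eq:W_covariant} as
  \[
  (\ID\otimes\pi_\varphi)\Delta(x)=U^*\bigl(1\otimes\pi_\varphi(x)\bigr)U.
  \]
  Together with \((\Delta\otimes\ID)(U)=U_{13}U_{23}\), this gives
  \[
  U_{13}=U_{12}^*\mathsf W_{23}U_{12}\mathsf W_{23}^*.
  \]
  Since \(\mathsf W\in\Mult(\Comp(\Hils_\varphi)\otimes C_0(\hat\QG))\), it
  follows that \(U\in\Mult(\Comp(\Hilk)\otimes C_0(\hat\QG))\).  The same
  formula says that \((\ID\otimes\hat\Delta)(U)=U_{13}U_{12}\).  So
  \(U=(\rho\otimes\ID)(\mathcal W)\) for a representation~\(\rho\) of
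  \(C_0^\uni(\QG)\) on~\(\Hilk\).  It maps the slices of~\(\mathcal W\) to the
  corresponding slices of~\(U\), so that its range is~\(A\).  It intertwines
  the comultiplications because \((\Delta\otimes\ID)(\mathcal W)=\mathcal
  W_{13}\mathcal W_{23}\) and \((\Delta\otimes\ID)(U)=U_{13}U_{23}\).  And
  \(\lambda\circ\rho\) is the canonical surjection because
  \((\lambda\rho\otimes\ID)(\mathcal W)=\mathsf W\).  Thus (1) implies~(2).

  It remains to prove the last assertions.  The von Neumann bialgebra
  \(Me=Mf\) constructed above is determined by either one of the two
  weights.  Keeping one weight fixed and varying the other, we deduce from
  the uniqueness of Haar weights that non-trivial left or right invariant
  weights on~\(A\) are unique up to scalars.  For any \(\QG\) and~\(\lambda\)
  as in~(2), we have seen that \(\varphi_\QG\circ\lambda\) and
  \(\psi_\QG\circ\lambda\) are such weights.  Their null ideals are
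  \(\ker\lambda\) because \(\varphi_\QG\) and~\(\psi_\QG\) are faithful.
\end{proof}

\begin{remark}
  \label{rem:weak}
  In the proof that (1) implies~(2), everything after the application of
  Lemma~\ref{lem:null_ideals} uses only weak invariance.  Hence the
  conclusion also holds for non-zero weakly invariant weights, provided they
  are densely defined and \(N_\varphi=N_\psi\).  We do not know whether the
  last condition is automatic for weakly invariant weights.
\end{remark}

Many bialgebras come with a symmetry that exchanges left and right.  Then a
single weight is enough.

\begin{corollary}
  \label{cor:one_weight}
  Let \((A,\Delta)\) be a \(C^*\)\nb-bialgebra with cancellation.  Assume
  that there is a \(^*\)\nb-automorphism or
  \(^*\)\nb-anti-automorphism~\(\kappa\) of~\(A\) with
  \(\Delta\circ\kappa=(\kappa\otimes\kappa)\circ\Delta^\opp\).  Then
  condition~\textup{(2)} in Theorem~\textup{\ref{the:reduction}} holds if and
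  only if~\(A\) has a non-trivial left invariant weight.
\end{corollary}

\begin{proof}
  We have \(\kappa\circ R_\omega=L_{\omega\kappa^{-1}}\circ\kappa\).  Hence
  \(\varphi\circ\kappa\) is right invariant if~\(\varphi\) is left
  invariant.
\end{proof}

This applies to any quotient bialgebra of \(C_0^\uni(\QG)\) to which the
unitary antipode descends.  It also applies, with \(\kappa=\ID\), to any
cocommutative \(C^*\)\nb-bialgebra with cancellation.  In the latter case, the
resulting quantum group is cocommutative and hence dual to a locally compact
group~\(G\) (see \cite[\S2]{Baaj-Skandalis}).  So the cocommutative
\(C^*\)\nb-bialgebras with cancellation and a non-trivial invariant weight are
exactly the quotient bialgebras of \(C^*(G)\) through which the map to
\(C^*_{\textup r}(G)\) factors.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the regularity assumptions on the Haar weights in the
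definition of a locally compact quantum group are consequences of
cancellation and invariance, once we divide by the null ideal.  The bialgebras
that satisfy these weaker axioms are precisely those between the universal and
the reduced \(C^*\)\nb-algebra of a locally compact quantum group.  For unital
\(C^*\)\nb-algebras, this is Woronowicz's description of compact quantum
groups.  Square-integrable vectors take over the role that finite-dimensional
corepresentations play in his proof.

Our results say nothing about the existence of invariant weights.  Nor do they
decide whether the right invariant weight may be dropped without a symmetry as
in Corollary~\ref{cor:one_weight}.  Theorem~\ref{the:covariant_unitary} uses
only the left invariant weight, and the proof that isometric
corepresentations are unitary needs nothing more than one non-zero covariant
pair.  A first step towards this question would therefore be to construct such
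a pair from the left invariant weight alone.

\end{document}
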